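# A short proof of Bayart's central limit theorem in linear dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart proved that an operator satisfying a quantitative form of the Frequent Hypercyclicity Criterion has a fully supported mixing measure for which a class of analytic observables has polynomial decay of correlations and satisfies the central limit theorem. We give a short, self-contained proof. It uses no Fourier expansion and no limit theorem for dependent variables. It also removes the most technical hypothesis and replaces analyticity by a Lipschitz condition.

## 1. Introduction

Let $T$ be a bounded operator on a real or complex Banach space $X$. For $\omega:\mathbb N\to(1,\infty)$ tending to infinity, let $E_\omega$ be the space of functions $f:X\to\mathbb R$ that are infinitely differentiable at $0$ and satisfy
$$f(x)=\sum_{d\ge0}\frac{D^df(0)(x,\dots,x)}{d!}\quad(x\in X),\qquad \|f\|_\omega:=\sup_{d\ge 0}\|D^df(0)\|\,\omega(d)^d<\infty .$$
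For $n\ge1$ put
$$\rho_\alpha(n)=\begin{cases}n^{1-2\alpha},&1/2<\alpha<1,\\ n^{-1}\log(n+1),&\alpha=1,\\ n^{-\alpha},&\alpha>1.\end{cases}$$
The following is the main theorem of [2] (Theorem 2.2; we use the numbering of the arXiv version). As in [2], a Gaussian law may have variance zero.

**Theorem B (Bayart).** *Fix $\omega$. Suppose that for every $\omega_0:[1,\infty)\to(1,\infty)$ tending to infinity there are a sequence $\mathcal D=(x_n)_{n\ge1}$ in $X$, a sequence $(\varepsilon_k)\in\ell^1(\mathbb Z)$ and maps $S_n:\mathcal D\to X$, $n\ge0$, such that:*

- *(i) $\sum_{n\ge0}T^nx$ converges unconditionally for $x\in\mathcal D$;*
- *(ii) $\sum_{n\ge0}S_nx$ converges unconditionally for $x\in\mathcal D$;*
- *(iii) for $x\in\mathcal D$ we have $T^nS_nx=x$, and $T^mS_nx=S_{n-m}x$ if $n>m$;*
- *(iv) $\|\sum_{k\ge0}T^kx_{n_k}\|+\|\sum_{k<0}S_{-k}x_{n_k}\|\le\sum_k\omega_0(n_k)\varepsilon_k$ whenever both series on the left converge;*
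- *(v) the vectors $T^kx_n$ and $S_kx_n$ span a dense subspace of $X$.*

*Then there is a $T$-invariant strongly mixing Borel probability measure $\mu$ with full support such that $E_\omega\subset L^2(\mu)$. Suppose moreover that, for some $\alpha>1/2$,*
$$\|T^kx_n\|,\ \|S_kx_n\|\le\omega_0(n)(1+k)^{-\alpha}\qquad(n\ge1,\ k\ge0).\tag{1}$$
*Then $|\operatorname{Cov}(f\circ T^n,g)|\le C_{f,g,\alpha}\,\rho_\alpha(n)$ for $f,g\in E_\omega$. If $\alpha>1$ and $f\in E_\omega$ has mean zero, then $n^{-1/2}(f+\dots+f\circ T^{n-1})$ converges in distribution to a centred Gaussian variable of finite variance.*

### Previous work

Fully supported mixing measures under the Frequent Hypercyclicity Criterion were constructed by Bayart and Matheron [3], by Murillo-Arcila and Peris [10], and later by Agneessens [1]. Mixing rates were obtained by Devinck [4] for Gaussian measures on Hilbert spaces, and by Mau and Privault [8] for infinitely divisible measures.

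The only proof of Theorem B that I know is the original one [2, §3]. It refines the measure of [10] using auxiliary weights and several decay conditions on the probabilities. It then builds a tensor orthonormal basis of $L^2$, estimates the Fourier coefficients of every Taylor term of $f$, and sums these estimates. Finally it applies Volný's non-adapted version [11] of the Maxwell–Woodroofe theorem [9]. Hypothesis (iv) is removed in [2, Theorem 4.1], but only for polynomial observables.

### The result

Fix $\alpha\ge0$ and write $a_k=(1+|k|)^{-\alpha}$. An *$\alpha$-orbit* is a sequence $(u_k)_{k\in\mathbb Z}$ in $X$ such that
$$Tu_k=u_{k-1},\qquad \sum_{k\in\mathbb Z}u_k\ \text{ converges unconditionally},\qquad \|u_k\|=O(a_k).$$
For $\alpha=0$ the last condition is automatic. Let $X_\alpha$ be the set of zeroth terms of $\alpha$-orbits. Shifts and linear combinations of $\alpha$-orbits are $\alpha$-orbits. So $X_\alpha$ is a linear subspace that contains every term of every $\alpha$-orbit.

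Let $\mathcal L$ be the class of functions $f:X\to\mathbb R$ for which there are $L,c\ge0$ with
$$|f(x+h)-f(x)|\le L\,\|h\|\,e^{c(\|x\|+\|h\|)}\qquad(x,h\in X).\tag{2}$$

**Theorem 1.** *Let $X$ be separable, let $\alpha\ge0$, and suppose that $X_\alpha$ is dense. Then there is a Borel probability measure $\mu$ on $X$ with the following properties.*

*(a) It is $T$-invariant, strongly mixing and of full support, and $\mathcal L\subset L^2(\mu)$.*

*(b) If $\alpha>1/2$ and $f,g\in\mathcal L$, then $|\operatorname{Cov}(f\circ T^n,g)|\le C_{f,g,\alpha}\,\rho_\alpha(n)$ for all $n\ge1$.*

*(c) If $\alpha>1$ and $f\in\mathcal L$ has mean zero, then $n^{-1/2}(f+\dots+f\circ T^{n-1})$ converges in distribution to $\mathcal N(0,s^2)$, where*
$$s^2=\int f^2\,d\mu+2\sum_{n\ge1}\operatorname{Cov}(f\circ T^n,f)<\infty .$$

**Theorem 1 implies Theorem B.** Use the hypotheses for a single $\omega_0$. For $x\in\mathcal D$, put $u_k=S_kx$ for $k\ge1$ and $u_{-k}=T^kx$ for $k\ge0$. By (i)–(iii) this is a $0$-orbit, and under (1) it is an $\alpha$-orbit. By (v), $X$ is separable and $X_0$ is dense, and under (1) so is $X_\alpha$. Apply Theorem 1 with the exponent in (1) if (1) is assumed, and with $\alpha=0$ otherwise.

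It remains to check that $E_\omega\subset\mathcal L$. For $f\in E_\omega$, the $d$-linear form $A_d=D^df(0)$ has norm at most $\|f\|_\omega$. Changing one argument at a time gives
$$|A_d(x+h,\dots,x+h)-A_d(x,\dots,x)|\le d\,\|f\|_\omega\|h\|\,(\|x\|+\|h\|)^{d-1}.$$
Dividing by $d!$ and summing over $d\ge1$ gives (2) with $L=\|f\|_\omega$ and $c=1$. ∎

Thus (iv) is unnecessary, one measure serves all the spaces $E_\omega$, and the observables need not be differentiable. These improvements and the proof are what is new here.

### Method and credit

As in [10] and [2], $\mu$ is a factor of a Bernoulli shift, but we use a different measure. It is the law of a sum of independent bounded random vectors, each a sparse random subsum of one orbit. Continuity alone makes each summand small, and independence then gives exponential moments (§2). With these moments, a single application of (2) bounds the influence of each coordinate on an observable (§3). That bound replaces all the Fourier analysis of [2].

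The passage from influences to limit theorems uses known ideas. Our $\delta_k$ is, up to a constant factor, Wu's physical dependence measure [12]. Lemma 2 is a covariance form of the Efron–Stein inequality [5]. Versions of Lemmas 2 and 3 appear in El Machkouri, Volný and Wu [6], and the blocking argument goes back to Bernstein and to Hoeffding and Robbins [7]. We prove both lemmas in full. Beyond basic measure theory and functional analysis, we use only the central limit theorem for i.i.d. variables and Lévy's continuity theorem.

## 2. The measure: proof of (a)

Choose $\alpha$-orbits $(u_{j,k})_{k\in\mathbb Z}$, $j\ge1$, such that $\{u_{j,0}:j\ge1\}$ is dense in $X$. Put $M_j=\sup_k\|u_{j,k}\|/a_k$. On the compact space $K=\{0,1\}^{\mathbb Z}$ define
$$\phi_j(z)=\sum_{k\in\mathbb Z}z_ku_{j,k},\qquad r_j(z)=\|\phi_j(z)\|+M_jz_0 .$$
By the Cauchy criterion for unconditional convergence, the series converges uniformly on $K$. So $\phi_j$ and $r_j$ are continuous, hence bounded, and $r_j(0)=0$.

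Let $\nu_p$ be the product measure on $K$ under which each coordinate equals $1$ with probability $p$. As $p\to0$, the $\nu_p$-measure of every neighbourhood of $0$ tends to $1$. We can therefore choose $p_j\in(0,1)$ such that
$$\int e^{jr_j}\,d\nu_{p_j}\le1+2^{-j}.\tag{3}$$

Let $\Omega=\prod_{j\ge1}K$ and $\mathbb P=\bigotimes_j\nu_{p_j}$. A point of $\Omega$ is an array $(\eta_{j,k})_{j\ge1,\,k\in\mathbb Z}$. Its rows $\eta_j$ are independent, and its columns $\xi_k=(\eta_{j,k})_{j\ge1}$ are i.i.d. The shift $(\sigma\eta)_{j,k}=\eta_{j,k+1}$ preserves $\mathbb P$. It is strongly mixing: functions of finitely many columns are dense in $L^2(\mathbb P)$, and for two such functions $F,G$, the variables $F\circ\sigma^n$ and $G$ are independent for large $n$.

**Moments.** Let $R=\sum_jr_j(\eta_j)$. By independence of the rows and monotone convergence,
$$\mathbb E\,e^{tR}=\prod_{j\ge1}\int e^{tr_j}\,d\nu_{p_j}<\infty\qquad\text{for every }t>0.\tag{4}$$
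Indeed, every factor is finite, and those with $j\ge t$ are at most $1+2^{-j}$. In particular
$$Y=\sum_{j\ge1}\phi_j(\eta_j)$$
converges absolutely almost surely, and $\|Y\|\le R$. Let $\mu$ be the law of $Y$. Every $f\in\mathcal L$ is continuous and satisfies $|f(Y)|\le|f(0)|+LRe^{cR}$. So $\mathcal L\subset L^2(\mu)$ by (4).

**Invariance and mixing.** Since $Tu_{j,k}=u_{j,k-1}$, we have $TY=Y\circ\sigma$ almost surely. Hence invariance and strong mixing pass from $(\sigma,\mathbb P)$ to $(T,\mu)$.

**Full support.** Fix $\ell\ge1$ and $\varepsilon>0$. For $N\ge\ell$, consider the independent events
$$A=\Big\{\Big\|\sum_{j\le N}\phi_j(\eta_j)-u_{\ell,0}\Big\|<\varepsilon\Big\},\qquad B=\Big\{\Big\|\sum_{j>N}\phi_j(\eta_j)\Big\|<\varepsilon\Big\}.$$
The series for $Y$ converges almost surely, so $\mathbb P(B)>0$ for large $N$. The set $A$ is open in $\Omega$ and contains the array whose only nonzero entry is $\eta_{\ell,0}$. It therefore contains a nonempty cylinder, and $\mathbb P(A)>0$ because $0<p_j<1$. Thus $\mathbb P(\|Y-u_{\ell,0}\|<2\varepsilon)>0$. Since the vectors $u_{\ell,0}$ are dense, $\mu$ has full support. ∎

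## 3. Decay of correlations: proof of (b)

Let $H_k$ be the closed subspace of $L^2(\mathbb P)$ consisting of the functions of the columns other than $\xi_k$. Define the *influence* of column $k$ on $F\in L^2(\mathbb P)$ by
$$\delta_k(F)=\operatorname{dist}(F,H_k).$$

**The influence bound.** The contribution of column $k$ to $Y$ is $Z_k=\sum_j\eta_{j,k}u_{j,k}$. Almost surely,
$$\|Z_k\|\le a_k\sum_jM_j\eta_{j,k}\le a_k\,(R\circ\sigma^k).$$
The vector $Y-Z_k$ does not depend on $\xi_k$. For $f\in\mathcal L$, inequality (2) and $a_k\le1$ give
$$|f(Y)-f(Y-Z_k)|\le La_k\,e^{cR}\cdot\big((Re^{cR})\circ\sigma^k\big).$$
By the Cauchy–Schwarz inequality and (4),
$$\delta_k(f(Y))\le La_k\,\|e^{cR}\|_4\,\|Re^{cR}\|_4=C_f\,a_k,\qquad C_f<\infty.\tag{5}$$

For $I\subset\mathbb Z$, let $\mathbb E_I$ be conditional expectation given $(\xi_k)_{k\in I}$. It integrates out the other columns, so
$$\mathbb E_IG=\mathbb E_{I\setminus\{k\}}G\in H_k\qquad\text{for }G\in H_k.\tag{6}$$

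**Lemma 2.** *For $F,G\in L^2(\mathbb P)$ and $n\in\mathbb Z$,*
$$|\operatorname{Cov}(F\circ\sigma^n,G)|\le\sum_{k\in\mathbb Z}\delta_{k-n}(F)\,\delta_k(G).$$

*Proof.* Since $\delta_k(F\circ\sigma^n)=\delta_{k-n}(F)$, we may assume $n=0$. Enumerate $\mathbb Z$ as $k_1,k_2,\dots$ and put
$$P_\ell=\mathbb E_{\{k_1,\dots,k_\ell\}}-\mathbb E_{\{k_1,\dots,k_{\ell-1}\}}\qquad(\ell\ge1).$$
These are mutually orthogonal projections. Functions of finitely many columns are dense, so $\sum_\ell P_\ell F=F-\mathbb EF$ in $L^2$. Hence
$$\operatorname{Cov}(F,G)=\sum_\ell\langle P_\ell F,P_\ell G\rangle .$$
By (6), $P_\ell$ vanishes on $H_{k_\ell}$. Therefore $\|P_\ell F\|_2\le\delta_{k_\ell}(F)$, and likewise for $G$. Apply Cauchy–Schwarz to each term. ∎

Now let $\alpha>1/2$, $f,g\in\mathcal L$ and $n\ge1$. Since $f(T^nY)=f(Y)\circ\sigma^n$, Lemma 2 and (5) give
$$|\operatorname{Cov}(f\circ T^n,g)|\le C_fC_g\sum_{k\in\mathbb Z}a_ka_{n-k}.$$
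The summand is symmetric under $k\mapsto n-k$. For $k\le n/2$ we have $n-k\ge\max(n/2,|k|)$. Splitting this range at $k=-n$, we get
$$\sum_ka_ka_{n-k}\le2\sum_{k\le n/2}a_ka_{n-k}\le2\Big(\frac2n\Big)^{\alpha}\sum_{|k|\le n}a_k+2\sum_{k>n}a_k^2 .$$
The sum $\sum_{|k|\le n}a_k$ is $O(n^{1-\alpha})$, $O(\log(n+1))$ or $O(1)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The last term is $O(n^{1-2\alpha})$. In each case the total is $O(\rho_\alpha(n))$, which proves (b). ∎

## 4. The central limit theorem: proof of (c)

If $\alpha>1$, then $\sum_k\delta_k(f(Y))<\infty$ by (5). So (c) follows from the next lemma with $F=f(Y)$.

For $G\in L^2(\mathbb P)$ write $\gamma_n(G)=\operatorname{Cov}(G\circ\sigma^n,G)$. All intervals below are intervals of integers.

**Lemma 3.** *Let $F\in L^2(\mathbb P)$ satisfy $\mathbb EF=0$ and $\sum_k\delta_k(F)<\infty$. Then $s^2=\sum_{n\in\mathbb Z}\gamma_n(F)$ converges absolutely, and $U_N=N^{-1/2}\sum_{n=0}^{N-1}F\circ\sigma^n$ converges in distribution to $\mathcal N(0,s^2)$.*

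*Proof.* For centred $G$ and finite $J\subset\mathbb Z$, put
$$V(G)=\sum_{n\in\mathbb Z}|\gamma_n(G)|,\qquad \Sigma_JG=\sum_{n\in J}G\circ\sigma^n.$$
Expanding the square gives
$$\|\Sigma_JG\|_2^2\le|J|\,V(G).\tag{7}$$
By Lemma 2, $|\gamma_n(F)|\le b_n:=\sum_k\delta_{k-n}(F)\delta_k(F)$, and $\sum_nb_n=(\sum_k\delta_k(F))^2<\infty$. Hence $V(F)<\infty$ and
$$\|U_N\|_2^2=\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)\gamma_n(F)\longrightarrow s^2 .$$

*Truncation.* Let $F_m=\mathbb E_{[-m,m]}F$, so that $F_m\to F$ in $L^2$. The operator $\mathrm{Id}-\mathbb E_{[-m,m]}$ is a contraction, and by (6) it maps each $H_k$ into itself. Thus $\delta_k(F-F_m)\le\delta_k(F)$. Lemma 2 and Cauchy–Schwarz now give
$$|\gamma_n(F-F_m)|\le\min\big(b_n,\|F-F_m\|_2^2\big).$$
By dominated convergence, $V(F-F_m)\to0$.

*Blocks.* Fix $m\ge3$. Let $J\subset[0,N)$ be the union of the blocks
$$B_\ell=[\ell m^2+m,\ (\ell+1)m^2-m),\qquad0\le\ell<\lfloor N/m^2\rfloor .$$
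The variables $\Sigma_{B_\ell}F_m$ are centred and square integrable. They are i.i.d., because they are shifts of one another and depend on the disjoint sets of columns $[\ell m^2,(\ell+1)m^2)$. By the classical central limit theorem, as $N\to\infty$,
$$W_N:=N^{-1/2}\,\Sigma_JF_m\ \Longrightarrow\ \mathcal N(0,s_m^2),\qquad s_m:=\frac{\|\Sigma_{B_0}F_m\|_2}{m}=\lim_N\|W_N\|_2 .$$

*Comparison.* We have
$$\sqrt N\,(U_N-W_N)=\Sigma_J(F-F_m)+\Sigma_{[0,N)\setminus J}F,$$
and $[0,N)\setminus J$ has at most $2N/m+m^2$ elements. By (7),
$$\limsup_N\|U_N-W_N\|_2\le\theta_m:=\sqrt{V(F-F_m)}+\sqrt{2V(F)/m}.$$
Taking $s\ge0$, it follows that $|s-s_m|\le\theta_m$ and that, for every real $t$,
$$\limsup_N\big|\mathbb E\,e^{itU_N}-e^{-s_m^2t^2/2}\big|\le|t|\,\theta_m .$$
Since $\theta_m\to0$ as $m\to\infty$, we obtain $\mathbb E\,e^{itU_N}\to e^{-s^2t^2/2}$. Lévy's continuity theorem finishes the proof. ∎

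This completes the proof of Theorem 1, and hence of Theorem B.

## 5. Remarks

**The exponent in Theorem B.** For given $\omega_0$, $\mathcal D$ and $(S_n)$, one measure serves every $\alpha$ for which (1) holds. Indeed, if $X\ne\{0\}$, then by (iii) and (v) some $S_kx_n$ with $k\ge1$ is nonzero. So if (1) holds for some exponent, it holds for a largest one. Theorem 1 for that exponent gives the conclusions for all smaller ones.

**Fréchet spaces.** Bayart asks whether Theorem B extends to Fréchet spaces [2, §4.4]. The proof above gives such an extension. Let $X$ be a separable Fréchet space whose topology is defined by seminorms $|\cdot|_1\le|\cdot|_2\le\cdots$. Require $\alpha$-orbits to satisfy $|u_k|_q=O(a_k)$ for every $q$. Let $\mathcal L$ consist of the functions satisfying (2) for some seminorm $|\cdot|_q$. Then Theorem 1 holds as stated.

To see this, define $M_j$ and $r_j$ using $|\cdot|_j$, and choose $p_j$ by (3). For fixed $q$, the finitely many rows $j<q$ make bounded contributions. So $Y$ and $Z_k$ converge absolutely in every seminorm, and there are constants $C_q$ with
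$$|Y|_q\le C_q+R,\qquad |Z_k|_q\le a_k\,(C_q+R\circ\sigma^k).$$
The rest of the proof applies with $|\cdot|_q$ in place of the norm and $C_q+R$ in place of $R$.

## References

[1] K. Agneessens, *Frequently hypercyclic random vectors*, arXiv:2204.10091.

[2] F. Bayart, *Central limit theorems in linear dynamics*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015), 1131–1158; arXiv:1304.2621.

[3] F. Bayart and É. Matheron, *Mixing operators and small subsets of the circle*, J. Reine Angew. Math. 715 (2016); arXiv:1112.1289.

[4] V. Devinck, *Strongly mixing operators on Hilbert spaces and speed of mixing*, Proc. London Math. Soc. 106 (2013); arXiv:1503.01341.

[5] B. Efron and C. Stein, *The jackknife estimate of variance*, Ann. Statist. 9 (1981), 586–596.

[6] M. El Machkouri, D. Volný and W. B. Wu, *A central limit theorem for stationary random fields*, Stochastic Process. Appl. 123 (2013), 1–14; arXiv:1109.0838.

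[7] W. Hoeffding and H. Robbins, *The central limit theorem for dependent random variables*, Duke Math. J. 15 (1948), 773–780.

[8] C. Mau and N. Privault, *Mixing rates for linear operators under infinitely divisible measures on Banach spaces*, arXiv:2511.07791.

[9] M. Maxwell and M. Woodroofe, *Central limit theorems for additive functionals of Markov chains*, Ann. Probab. 28 (2000), 713–724.

[10] M. Murillo-Arcila and A. Peris, *Strong mixing measures for linear operators and frequent hypercyclicity*, J. Math. Anal. Appl. 398 (2013), 462–465.

[11] D. Volný, *Martingale approximation of non adapted stochastic processes with nonlinear growth of variance*, in Dependence in Probability and Statistics, Lecture Notes in Statistics 187, Springer, 2006, 141–156.

[12] W. B. Wu, *Nonlinear system theory: another look at dependence*, Proc. Natl. Acad. Sci. USA 102 (2005), 14150–14154.
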